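# Structural stability of inductively shunted Josephson circuits at every pump amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric operation of a Josephson circuit is limited by the pump power at which the circuit leaves its ground state. Simulations have shown that an inductive shunt raises this limit. We prove stability over the entire range of pump amplitudes $\xi$, for any number of modes with nonresonant frequencies and without truncating the Hilbert space. The Josephson energy must lie below a threshold that is independent of the loss rate and is eventually met by every circuit as $\xi$ grows. The circuit then relaxes to a limit cycle of impurity $O(E_J^2/(1+\xi))$, which depends continuously on the pump and survives for a stretched-exponentially long time. Under an additional condition, which still allows a nonlinearity far larger than the linewidth, this cycle is the exact and unique steady state.

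## I. Introduction

The rate of a parametric process in a superconducting circuit is set by the amplitude of a microwave pump. This amplitude cannot be raised at will, because a strongly pumped transmon undergoes multiphoton transitions and escapes from its potential well [1–3]. Verney, Lescanne, Devoret, Leghtas and Mirrahimi [4] interpreted this as a structural instability and proposed an inductive shunt as a remedy. Their Floquet–Markov simulations of a two-mode circuit gave a smooth, nearly pure steady state. That evidence concerns truncated models and a finite set of pump powers.

Later work has clarified the remaining mechanisms of failure. Burgelman *et al.* [5] proved two results for the classical one-mode circuit. Small $E_J/E_L$ excludes period doubling of orbits of bounded period, and there is a single limit cycle when damping dominates the nonlinearity. Zobrist *et al.* [6] studied measurement-induced transitions in shunted transmons. You, Maiti and Lu [7] obtained strong-drive thresholds from classical phase-space analysis and simulations. We know of no proof that the dissipative quantum circuit stays nearly pure at all pump amplitudes when its nonlinearity exceeds its linewidth.

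In this paper we give such a proof. Theorem 1 holds for every loss rate and controls stretched-exponentially long times. Theorem 2 controls the exact steady state. Both establish structural stability in the sense of Ref. [4]: a small change of the pump causes a small change of the limit cycle.

The difficulty is that Dyson-series arguments, such as Maassen's [8], need a nonlinearity small compared with the damping. We instead pass to a dressed frame, following the theory of prethermalization [9–11]. The closest result there is due to De Roeck and Verreet [10], who proved slow heating of closed, weakly driven spin systems under a Diophantine condition, with no smoothness required in time. KAM results for closed one-mode oscillators [12] are also related. We add three ingredients: an operator estimate showing that a strong pump weakens the junction, a convergent normal form that also controls the jump operators, and a contraction estimate whose rate is proportional to the loss rate, however small. The proofs are in Appendices A and B.

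## II. Driven shunted circuit and long-time stability

We consider a junction embedded in a linear circuit with $d$ normal modes. The shunt makes all their frequencies $\omega_j$ positive. Subtracting the periodic response of the linear circuit moves the pump into the cosine. In units $\hbar=\omega_p=1$, where $\omega_p$ is the pump frequency,

$$\dot\rho=-i[H_0+V(t),\rho]+\sum_{j=1}^d\kappa_j\mathcal D[b_j]\rho, \tag{1}$$

$$H_0=\sum_j\omega_jn_j,\qquad V(t)=-\lambda\cos\Big[\sum_j\varphi_j(b_j+b_j^\dagger)+\xi\sin t+\theta\Big].$$

Here $n_j=b_j^\dagger b_j$, $\mathcal D[b]\rho=b\rho b^\dagger-\frac12\{b^\dagger b,\rho\}$, $\lambda=E_J/\hbar\omega_p$, and $\theta$ is a flux bias. For $d=2$ and $\theta=0$, the Hamiltonian is Eq. (5) of Ref. [4]. We model the zero-temperature bath by photon loss from each mode, with $\kappa\le\kappa_j\le K\kappa$. We write $Q=1/\kappa$, $N=\sum_jn_j$, and $|0\rangle$ for the vacuum of this displaced frame.

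We assume that the frequencies are nonresonant:

$$|m\cdot\omega+k|\ge\gamma|m|^{-\tau}\qquad(m\in\mathbb Z^d\setminus\{0\},\ k\in\mathbb Z), \tag{2}$$

where $|m|=\sum_j|m_j|$. For any $\tau>d$, almost every $\omega$ satisfies (2) with some $\gamma>0$. For $d=1$, quadratic irrationals satisfy it with $\tau=1$.

Positive constants $c,C,\varepsilon_*$ depend only on $d,\omega,\gamma,\tau,\varphi_j,K$ and an arbitrary upper bound on $\lambda$. They do not depend on $\xi$, $\theta$, $\kappa$ or time. For $\xi\ge0$, define

$$\varepsilon=\frac{\lambda}{(1+\xi)^{1/(2d+2)}},\qquad \eta=\frac{\lambda}{\sqrt{1+\xi}},\qquad \Gamma=\exp\big(-c\,\varepsilon^{-1/(2\tau)}\big).$$

**Theorem 1.** *Assume (2) and $\varepsilon\le\varepsilon_*$.*

*(a) For every $\kappa\ge0$, the solution starting from $|0\rangle$ satisfies*
$$1-\langle0|\rho(t)|0\rangle\le C(\eta^2+\Gamma t).$$

*(b) For every $\kappa>0$, there is a $2\pi$-periodic state $\rho_*(t)$ with $\operatorname{Tr}N\rho_*(t)\le C\eta^2$. Every solution initially supported on $N\le n_0$ satisfies*
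$$\|\rho(t)-\rho_*(t)\|_{\rm tr}\le C_{n_0}\big(e^{-c\kappa t}+\Gamma t\big).$$

*(c) For all pump amplitudes within distance $1$ of $\xi$, the states in (b) can be chosen so that*
$$\|\rho_*(t;z)-\rho_*(t;z')\|_{\rm tr}\le C(1+\Gamma Q)\,|z-z'|.$$

Since $1-\operatorname{Tr}\rho^2\le2\operatorname{Tr}N\rho$, the impurity of the limit cycle is at most $C\lambda^2/(1+\xi)$.

Two consequences follow. If $\lambda\le\varepsilon_*$, the theorem covers **every pump amplitude and every loss rate**, and its bounds improve as the pump grows. For arbitrary $\lambda$, it covers all sufficiently large amplitudes. In that regime no condition on $E_J/E_L$ is needed, whereas Refs. [4,5] select ratios of about $1/2$ or less.

A nonresonance assumption is necessary.

**Proposition 1.** *Let $d=1$, $\varphi_1\ne0$, $\theta=0$ and $\omega=k/m$, with $k,m$ positive even integers. Suppose the Bessel function $J_k(\xi)$ is nonzero. There is $c_0>0$ such that, for all small $\lambda$ and all $\kappa_1\le c_0\lambda$, every solution has vacuum population below $1-c_0$ at some point of each closed time interval of length $1/\lambda$.*

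Every positive rational number has this form. The shunt alone therefore does not keep the circuit near its vacuum on any interval of pump frequencies, uniformly in small $\lambda$.

## III. Exact steady state: stability at all times

Theorem 1 leaves open a very slow leak into highly excited states. A small amount of loss closes it.

**Theorem 2.** *Assume (2), $\varepsilon\le\varepsilon_*$, and one of the conditions*

$$\kappa\ge C\varepsilon^{1+1/\tau}, \tag{3}$$

$$d=1\quad\text{and}\quad\kappa\ge C\varepsilon(1+\xi)\exp\Big(-\frac{c\,\varepsilon^{-1/\tau}}{1+\xi}\Big). \tag{4}$$

*Then (1) has a unique $2\pi$-periodic state, and it attracts every initial density matrix in trace norm. Theorem 1 holds with $\rho_*$ equal to this state and with the terms $\Gamma t$ deleted.*

**Corollary.** *Under (2), the exact steady state is unique and has impurity at most $C\lambda^2/(1+\xi)$ in each of the following regimes.*

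| Modes | $\lambda$ | Pump amplitude | Quality factor |
|---|---|---|---|
| any $d$ | small | all $\xi$ | $Q\le c\lambda^{-1-1/\tau}$ |
| any $d$ | arbitrary | $\xi$ large enough | any fixed finite $Q$ |
| $d=1$ | small | $\xi\le\xi_{\max}$ | $Q\le\exp(c\lambda^{-1/\tau})$ |
| $d=\tau=1$ | small | all $\xi$ | $Q\le c\lambda^{-8/3}\lvert\ln\lambda\rvert^{-2/3}$ |

*In the third row, $c$ and the bound on $\lambda$ depend on $\xi_{\max}$.*

*Proof.* The first two rows follow from (3) and the third from (4). For the last, set $1+\xi_1=(A\lambda|\ln\lambda|)^{-4/3}$. If $\xi\ge\xi_1$, then $\varepsilon^2\le A^{2/3}\lambda^{8/3}|\ln\lambda|^{2/3}$, so (3) applies. If $\xi\le\xi_1$, the right side of (4) is at most $C\lambda^{cA}$, and we choose $cA\ge3$. ∎

Arguments in which damping dominates the nonlinearity [5,8] require $Q\lesssim1/\lambda$ at moderate pump. The first and last rows exceed this range by a power of $\lambda$ and hold at all amplitudes. The third exceeds it exponentially.

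## IV. Conclusion

We have replaced the numerical stability of the shunted transmon over a finite pump range by bounds valid over the whole range. They control the purity, the relaxation rate and the dependence on the pump, and they show that a sufficiently strong pump stabilizes a circuit with any Josephson energy.

The results have limits. We have not evaluated $\varepsilon_*$, so we do not certify the device of Ref. [4], where $\lambda=1$, at moderate power. We use photon loss rather than frequency-resolved Floquet–Markov rates. When neither (3) nor (4) holds, we prove only the long-lived behavior of Theorem 1. Finally, a physical junction is described by a cosine only while its voltage stays below the gap.

## Appendix A: Dressed frame

We choose the parameters in this order: $\sigma\ge8$ large, depending only on $d$ and $K$ (Lemma 5); then $\mu$ small; then $\varepsilon_*\le\mu$ small. In bounds of the form $C\mu$, the constant $C$ is independent of $\mu$. Fock states are labeled by $n\in\mathbb N^d$, and $P_0=|0\rangle\langle0|$.

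### 1. Norms

Call a real function $f$ of $N$ *$p$-regular* if $|f(N)-f(N')|\le p|\sqrt N-\sqrt{N'}|$. Define

$$|X|=\sup\{\|e^fXe^{-f}\|:\ f\text{ bounded and }3\sigma\text{-regular}\}.$$

Truncating $f$ extends the bound to unbounded $f$. In particular, $|X|$ controls conjugation by $e^{p\sqrt N}(N+1)^a$ whenever $|p|+|a|\le3\sigma$.

Fix $\xi$ and replace the amplitude in $V$ by a complex variable $z$. Let $\mathcal A$ consist of the operator functions $X(t,z)$ that are $2\pi$-periodic in $t$, are analytic for $|\operatorname{Im}t|<1/(1+\xi)$ and $|z-\xi|<2$, and have finite norm

$$\|X\|_{\mathcal A}=\sup_{t,z}\Big(|X|+\sum_j\big|[b_j,X]\big|+\sum_j\big|[b_j^\dagger,X]\big|\Big).$$

The Leibniz rule makes $\mathcal A$ a Banach algebra. The rotations $X_\vartheta=e^{i\vartheta\cdot n}Xe^{-i\vartheta\cdot n}$ are isometries of $\mathcal A$. So is the flow

$$T_sX(t)=e^{iH_0s}X(t+s)e^{-iH_0s},$$

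whose generator is $\mathfrak dX=\dot X+i[H_0,X]$. Integrals of these maps are defined through matrix elements.

The first lemma adapts the coherent-state characterization of pseudodifferential operators [13].

**Lemma 1.** *If $|\langle\alpha|X|\beta\rangle|\le Be^{-|\alpha-\beta|^2/4}$ for all coherent states, with Euclidean distance in the exponent, then $|X|\le CB$.*

*Proof.* Extend $\sqrt N\mapsto f(N)$ to a $3\sigma$-Lipschitz function $F$ on $[0,\infty)$. The operator

$$\pi^{-d}\int e^{\mp2F(|\alpha|)}|\alpha\rangle\langle\alpha|\,d^{2d}\alpha$$

is diagonal. Its value on level $N$ is $\mathbb E\,e^{\mp2F(\varrho)}$, where $\varrho>0$ has density proportional to $\varrho^{2N+2d-1}e^{-\varrho^2}$.

The logarithm of this density has second derivative at most $-2$, so $\varrho$ has Gaussian concentration uniformly in $N$ [14]. Since $\mathbb E\varrho^2=N+d$, we get $\mathbb E\,e^{6\sigma|\varrho-\sqrt N|}\le C$. Thus both maps $u\mapsto e^{\mp F(|\alpha|)}\langle\alpha|e^{\pm f}u\rangle$ are bounded into $L^2$.

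Insert two coherent-state resolutions of the identity in $e^fXe^{-f}$. Between these two maps there remains a kernel bounded by $Be^{3\sigma|\alpha-\beta|-|\alpha-\beta|^2/4}$. Schur's test completes the proof. ∎

### 2. Averaging by the pump

**Lemma 2.** *We have $\|V\|_{\mathcal A}\le C\lambda$. For $0\le s\le1$, the operator $Y_s=\int_0^sT_uV\,du$ satisfies $\|Y_s\|_{\mathcal A}\le C\varepsilon$.*

*Proof.* Let $D$ be the displacement operator and put $w_j(u)=i\varphi_je^{i\omega_ju}$. Then

$$T_uV=-\frac\lambda2\sum_\pm e^{\pm i[z\sin(t+u)+\theta]}D(\pm w(u)),$$

$$\langle\alpha|D(w)|\beta\rangle=\exp\Big[-\tfrac12|\alpha-\beta-w|^2+i\operatorname{Im}(\bar\alpha\cdot\beta)+i\operatorname{Im}\big(w\cdot(\bar\alpha+\bar\beta)\big)\Big].$$

Commuting $D(w)$ with $b_j$ or $b_j^\dagger$ multiplies it by $w_j$ or $\bar w_j$. On our complex domain, $z\sin(t+u)-\xi\sin(\operatorname{Re}t+u)$ and its $u$-derivative are bounded.

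Each kernel we need is therefore a sum of two terms $\lambda a(u)e^{i\Phi(u)}$, with

$$|a|+|a'|\le Ce^{-|\alpha-\beta|^2/4}.$$

Lemma 1 now gives the bound on $V$.

The real phase $\Phi$ is a sum of sinusoids with frequencies $1,\omega_1,\dots,\omega_d$, which are distinct by (2). The sum $A$ of their amplitudes is at least $\xi$. Invertibility of the Vandermonde matrix of the numbers $\pm i,\pm i\omega_j$ gives

$$\max_{1\le l\le2d+2}|\Phi^{(l)}(u)|\ge cA$$

at every $u$. All derivatives up to order $2d+3$ are at most $CA$. Hence $[0,s]$ splits into a bounded number of intervals, on each of which one fixed derivative satisfies $|\Phi^{(l)}|\ge cA/2$.

For $l\ge2$, van der Corput's lemma [15] bounds $|\int ae^{i\Phi}|$ on such an interval by $CA^{-1/l}(\sup|a|+\int|a'|)$. For $l=1$, integration by parts gives the same bound when $A\ge1$. When $A\le1$ we use the trivial bound. The total is at most $C(1+\xi)^{-1/(2d+2)}e^{-|\alpha-\beta|^2/4}$, and Lemma 1 applies again. ∎

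The same argument with only the pump frequency gives, for real $t,z$ and $0\le s\le2\pi$,

$$\Big|\int_0^se^{\pm iz\sin(t+u)}du\Big|\le C(1+\xi)^{-1/2}. \tag{A1}$$

### 3. Normal form

Set $L=\mu/\varepsilon\ge1$ and $M=(\gamma L)^{1/\tau}$.

**Lemma 3.** *There are $W,Z,R\in\mathcal A$ such that*

$$W^{-1}(H_0+V)W-iW^{-1}\dot W=H_0+Z+R, \tag{A2}$$

$$\|W^{\pm1}-1\|_{\mathcal A}\le C\mu,\qquad\|Z\|_{\mathcal A}+\|R\|_{\mathcal A}\le C\varepsilon.$$

*For real $t,z$, the operator $W$ is unitary and $Z,R$ are Hermitian. The operator $Z$ is diagonal and independent of time, and $R_{n'n}=0$ whenever $|n'-n|\le M$. For every $(3\sigma-1)$-regular $f$, all real $t$ and all $|z-\xi|<2$,*

$$\|e^fRe^{-f}(N+1)^{-1/2}\|\le\zeta, \tag{A3}$$

*where $\zeta=C\varepsilon/M$. If $d=1$, one may instead take $\zeta=C\varepsilon(1+\xi)e^{-\omega M/(1+\xi)}$.*

*Proof.* Suppose $\mathfrak dS=P$, with $S,P\in\mathcal A$. The change of frame $e^{-iS}$ turns $H_0+U$ into $H_0+U-P+\mathcal N(S,U,P)$, where

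$$\mathcal N=(e^{i\operatorname{ad}S}-1)U-\int_0^1(e^{iu\operatorname{ad}S}-1)P\,du. \tag{A4}$$

This is Duhamel's formula for $\mathfrak d\,e^{-iS}$. It holds on the domain of $e^{\sigma\sqrt N}$, which all these operators preserve.

*First transformation.* Take

$$S_1=-\int_0^1Y_s\,ds=-\int_0^1(1-s)T_sV\,ds.$$

Integration by parts gives $\mathfrak dS_1=V-Y_1$. By Lemma 2 and (A4), the new perturbation $V_1$ satisfies $\|V_1\|_{\mathcal A}\le C_1\varepsilon$.

*Second transformation.* We use a time-domain filter, as in quasi-adiabatic continuation [16]. Choose a real Schwartz function $\chi$ of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $g(s)=\int_{-\infty}^s\chi-\mathbf 1_{s>0}$ and

$$\Pi X=\frac1L\int\chi(s/L)\,T_sX\,ds,\qquad S(X)=\int g(s/L)\,T_sX\,ds.$$

Then

$$\mathfrak dS(X)=X-\Pi X,\qquad\|\Pi X\|_{\mathcal A}\le C\|X\|_{\mathcal A},\qquad\|S(X)\|_{\mathcal A}\le CL\|X\|_{\mathcal A}.$$

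Consider the equation

$$X=V_1+\mathcal N\big(S(X),V_1,X-\Pi X\big).$$

On the ball $\|X\|_{\mathcal A}\le2C_1\varepsilon$, its last term has norm at most $C\mu\varepsilon$ and Lipschitz constant at most $C\mu$. For small $\mu$, iteration converges to a solution. The iteration preserves Hermiticity at real $t,z$. By (A4), the frame $W=e^{-iS_1}e^{-iS(X)}$ gives exactly the Hamiltonian $H_0+\Pi X$.

The filter $\Pi$ removes the harmonic $e^{ikt}$ of the entry $(n',n)$ whenever $|(n'-n)\cdot\omega+k|\ge1/L$. By (2), this removes all entries with $0<|n'-n|\le M$. It also removes the time dependence of the diagonal. Let $Z$ be the diagonal part of $\Pi X$, which is its average over rotations, and let $R=\Pi X-Z$.

*Bound on $R$.* We use the argument behind Bohr's inequality for functions without low harmonics. Take a Schwartz function $\Psi$ on $\mathbb R^d$ of integral $1$, with Fourier transform supported in $|m|\le1$. Averaging $R_\vartheta$ against $M^d\Psi(M\vartheta)$ gives zero, so

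$$R=\int M^d\Psi(M\vartheta)(R-R_\vartheta)\,d\vartheta.$$

The $\vartheta_j$-derivative of $R_\vartheta$ is a rotation of

$$i[n_j,R]=i\big(b_j^\dagger[b_j,R]+[b_j^\dagger,R]b_j\big).$$

The norm in (A3) of this operator is at most $C\varepsilon$. Since $\int M^d|\Psi(M\vartheta)|\,|\vartheta|\,d\vartheta\le C/M$, we obtain the first value of $\zeta$.

If $d=1$, every harmonic of $R$ has $|k|\ge\omega M-1$. Analyticity in $t$ bounds its norm $|\cdot|$ by $C\varepsilon e^{-|k|/(1+\xi)}$. Summing over $k$ gives the second value. ∎

From now on $t$ and $z$ are real and $|z-\xi|\le1$. We take $\Gamma=e^{-\sigma\sqrt M/2}$, which has the form stated in Sec. II. It decays faster than any power of $\varepsilon$, so

$$\Gamma\le C\varepsilon^{d+1}\le C\eta. \tag{A5}$$

### 4. Dressed vacuum

A $2\pi$-periodic solution of the scalar equation $\dot x=-iax+h(t)$, with real $a\notin\mathbb Z$, satisfies

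$$x(t)=\frac{1}{e^{2\pi ia}-1}\int_0^{2\pi}e^{ias}h(t+s)\,ds,\qquad|e^{2\pi ia}-1|\ge4\operatorname{dist}(a,\mathbb Z). \tag{A6}$$

**Lemma 4.** *The vector $\psi(t)=W(t)|0\rangle$ satisfies $\|(N+1)^2(1-P_0)\psi\|\le C\eta$.*

*Proof.* Equation (A2) gives

$$i\dot\psi=(H_0+V-Z_{00})\psi-WR|0\rangle.$$

We have $\|e^{2\sigma\sqrt N}\psi\|\le C$, and this equation then gives $\|e^{\sigma\sqrt N}\dot\psi\|\le C$. Since $R|0\rangle$ is supported on $N>M$, we also have $\|e^{\sigma\sqrt N}WR|0\rangle\|\le C\Gamma$.

For $0<|n|\le M$, apply (A6) to $\psi_n$ with $a=n\cdot\omega-Z_{00}$. Because $|Z_{00}|\le C\mu/L$, condition (2) gives $\operatorname{dist}(a,\mathbb Z)\ge\gamma|n|^{-\tau}/2$ for small $\mu$.

In the term containing $V$, integrate the factor $e^{\pm iz\sin(t+s)}$ by parts using (A1). The remaining factor and its derivative are at most $C\lambda|n|e^{-\sigma\sqrt{|n|}}$. Therefore

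$$|\psi_n|\le C(\eta+\Gamma)|n|^{\tau+1}e^{-\sigma\sqrt{|n|}}.$$

For $|n|>M$, the weighted bound on $\psi$ directly gives $|\psi_n|\le C\Gamma e^{-\sigma\sqrt{|n|}}$. Sum over $n$ and use (A5). ∎

## Appendix B: Dissipative dynamics

### 1. Master equation in the dressed frame

The dressed state $x=W^\dagger\rho W$ obeys

$$\dot x=\mathcal L(t)x=-i[H_0+Z+R^\sharp,x]+\sum_j\kappa_j\mathcal D[c_j]x, \tag{B1}$$

with $R^\sharp=R$ and

$$c_j=b_j+r_j,\qquad r_j=W^\dagger[b_j,W],\qquad|r_j|\le C\mu.$$

We treat two cases together.

- In the *exact case*, $R^\sharp=R$ and we assume $\zeta\le\mu\kappa$. Each of (3) and (4) implies this.
- In the *reduced case*, we set $R^\sharp=0$ and allow any $\kappa\ge0$.

In both cases $R^\sharp$ satisfies (A3) with $\mu\kappa$ in place of $\zeta$.

For Hermitian $x$, define the weighted Hilbert–Schmidt norm

$$\|x\|_{(p)}=\|e^{p\sqrt N}xe^{p\sqrt N}\|_{\rm HS}.$$

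For $p\ge\sigma$, we have $\|x\|_{\rm tr}\le C\|x\|_{(p)}$.

The differentiations below are justified as follows. In the original frame, both cases are linear damped oscillators with a bounded Hamiltonian perturbation, either $V$ or $V-WRW^\dagger$. They therefore define quantum channels. The linear evolution preserves finite matrices, and (B2) below extends it to each weighted space. The perturbation is bounded on these spaces for $p\le3\sigma$, so its Dyson series converges there. Solutions with finite $(3\sigma)$-norm are differentiable in the $(2\sigma)$-norm, and the integrated estimates extend by density.

### 2. Contraction

**Lemma 5.** *For $\sigma\le p\le2\sigma$, Hermitian solutions of (B1) satisfy*

$$\frac12\frac d{dt}\|x\|_{(p)}^2\le-\frac\kappa{48}\|x\|_{(p)}^2+\kappa|\operatorname{Tr}x|^2.$$

*Proof.* Put $\Omega=e^{p\sqrt N}$, $y=\Omega x\Omega$ and $\Lambda=(N+1)^{1/4}$. The left side is $\operatorname{Tr}y\dot y$. The diagonal Hamiltonian $H_0+Z$ contributes zero.

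*Unperturbed loss.* Write

$$B_j=\Omega b_j\Omega^{-1}=q(N)b_j,\qquad q(N)=e^{-p(\sqrt{N+1}-\sqrt N)}.$$

Since $q$ is increasing, Cauchy–Schwarz gives

$$\operatorname{Tr}(yB_jyB_j^\dagger)\le\tfrac12\operatorname{Tr}y^2(B_jB_j^\dagger+B_j^\dagger B_j)\le\operatorname{Tr}y^2q^2(n_j+\tfrac12).$$

The terms $\kappa_j\mathcal D[b_j]$ thus contribute at most $\kappa\operatorname{Tr}y^2\phi(N)$, where

$$\phi(N)=-(1-q^2)N+\tfrac12dKq^2,\qquad q^2\le e^{-\sigma/\sqrt{N+1}}.$$

If $N+1\le\sigma$, then $q^2\le e^{-\sqrt\sigma}$. If $N+1>\sigma$, then $(1-q^2)N\ge\frac14\sqrt{\sigma(N+1)}$. We can therefore choose $\sigma$ so that

$$\phi(0)\le\tfrac1{16},\qquad\phi(N)\le-\tfrac14\sqrt{N+1}\quad(N\ge1),\qquad\sum_{n\ne0}e^{-4\sigma\sqrt{|n|}}\le\tfrac12.$$

Let $u=\|\Lambda(1-P_0)y\|_{\rm HS}^2$. The identity $y_{00}=\operatorname{Tr}x-\sum_{n\ne0}x_{nn}$ gives $|y_{00}|^2\le2|\operatorname{Tr}x|^2+u$. Hence

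$$\operatorname{Tr}y^2P_0\le2|\operatorname{Tr}x|^2+2u,\qquad\|\Lambda y\|_{\rm HS}^2\le2|\operatorname{Tr}x|^2+3u.$$

The unperturbed contribution is consequently at most

$$\frac\kappa8\big(|\operatorname{Tr}x|^2-u\big)\le-\frac\kappa{24}\|\Lambda y\|_{\rm HS}^2+\kappa|\operatorname{Tr}x|^2. \tag{B2}$$

This part of the proof holds for every $p\ge\sigma$.

*Perturbations.* Write $\tilde X=\Omega X\Omega^{-1}$. The additional jump terms are bounded by

$$|\operatorname{Tr}(yB_jy\tilde r_j^\dagger)|\le\|\Lambda^{-1}B_j\Lambda^{-1}\|\,\|\tilde r_j\|\,\|\Lambda y\|_{\rm HS}^2\le C\mu\|\Lambda y\|_{\rm HS}^2$$

and $|\operatorname{Tr}(y\tilde r_jy\tilde r_j^\dagger)|\le C\mu^2\|y\|_{\rm HS}^2$, each multiplied by $\kappa_j$.

Every remaining term is a real or imaginary part of $\operatorname{Tr}(y\tilde Xy)$, where $X$ is $2R^\sharp$ or $\kappa_j(b_j^\dagger r_j+r_j^\dagger b_j+r_j^\dagger r_j)$. By (A3) and the bound on $r_j$, we have $\|\Lambda^{-1}\tilde X\Lambda^{-1}\|\le C\mu\kappa$.

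All perturbations together contribute at most $C\mu\kappa\|\Lambda y\|_{\rm HS}^2$. For small $\mu$, this is at most half of the negative term in (B2). ∎

Three facts follow.

1. Density matrices obey $\|x(t)\|_{(p)}\le\max(\|x(0)\|_{(p)},7)$.
2. Traceless solutions decay at rate $\kappa/48$.
3. For $\kappa>0$, the period map is a strict contraction on the density matrices of finite $(2\sigma)$-norm. It has a fixed point, which gives a periodic state $x_*$ with $\|x_*(t)\|_{(2\sigma)}\le7$.

### 3. Number of excitations

**Lemma 6.** *Density matrices of finite $(\sigma)$-norm that solve (B1) satisfy*

$$\frac d{dt}\operatorname{Tr}Nx\le-\frac\kappa2\operatorname{Tr}Nx+C\kappa\eta^2.$$

*Proof.* The adjoint generator gives $\mathcal L^\dagger N=-\sum_j\kappa_jn_j+G$, where

$$G=i[R^\sharp,N]+\frac12\sum_j\kappa_j\big(c_j^\dagger[N,r_j]-r_j^\dagger b_j+\text{h.c.}\big).$$

Use the identity $[N,X]=\sqrt N[\sqrt N,X]+[\sqrt N,X]\sqrt N$. The commutator $[\sqrt N,X]$ is the derivative at $\nu=0$ of $e^{\nu\sqrt N}Xe^{-\nu\sqrt N}$, so Cauchy's estimate on $|\nu|\le1$ bounds it by the weighted norms of $X$. Applying this to $r_j$ and $R^\sharp$ gives

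$$\|(N+1)^{-1/2}G(N+1)^{-1/2}\|\le C\mu\kappa. \tag{B3}$$

On the vacuum we have a better bound. By Lemma 4, the vectors $v_j=c_j|0\rangle=W^\dagger b_j\psi$ satisfy $\|(N+1)^{3/2}v_j\|\le C\eta$. Moreover,

$$G|0\rangle=-iNR^\sharp|0\rangle+\sum_j\kappa_j\big(c_j^\dagger Nv_j-\tfrac12Nc_j^\dagger v_j\big).$$

The first term has norm at most $C\kappa\Gamma$, by (A3) and its support on $N>M$. Using (A5), we obtain

$$\|G|0\rangle\|\le C\kappa\eta,\qquad\langle0|G|0\rangle=\sum_j\kappa_j\langle v_j|N|v_j\rangle\le C\kappa\eta^2.$$

Split a vector into its vacuum component and the orthogonal part, on which $N+1\le2N$. These bounds and (B3) give $G\le\frac\kappa2N+C\kappa\eta^2$ as quadratic forms, for small $\mu$. ∎

To return to the original frame, split $x^{1/2}=P_0x^{1/2}+(1-P_0)x^{1/2}$. Lemma 4 and the boundedness of $N^{1/2}W(N+1)^{-1/2}$ give

$$\operatorname{Tr}NWxW^\dagger\le C(\eta^2+\operatorname{Tr}Nx). \tag{B4}$$

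Conversely, $\psi_0W^\dagger|0\rangle=|0\rangle-W^\dagger(1-P_0)\psi$, with $|\psi_0|\ge\frac12$. The initial state $\rho(0)=P_0$ therefore has

$$\operatorname{Tr}Nx(0)\le C\eta^2. \tag{B5}$$

### 4. Proof of Theorems 1 and 2

Set $\rho_*=Wx_*W^\dagger$. Lemma 6, periodicity and (B4) give $\operatorname{Tr}N\rho_*\le C\eta^2$. Lemma 6, (B4) and (B5) give the same bound at all times for the solution of (B1) that starts from $\rho(0)=P_0$. Lemma 5 gives convergence to $x_*$ at rate $\kappa/48$.

*Exact case.* These are statements (a) and (b) for Eq. (1) itself, without the terms $\Gamma t$. Any density matrix is a trace-norm limit of states supported on finitely many levels, and quantum channels contract the trace norm. Thus every solution converges to $\rho_*$, which also proves uniqueness.

*Reduced case.* We must bound the effect of deleting $R$. By Lemma 3, $R$ maps the subspace $N\le M/4$ into $N>3M/4$. Treating this subspace and its complement separately, and using $|R|\le C\varepsilon$, gives

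$$\|Re^{-\sigma\sqrt N}\|\le C\Gamma.$$

For a reduced solution $x$, it follows that

$$\|Rx(t)\|_{\rm tr}\le C\Gamma\|x(t)\|_{(\sigma)}\le C_{n_0}\Gamma.$$

By Duhamel's formula, the true and reduced solutions with the same initial state differ by at most $C_{n_0}\Gamma t$ in trace norm. This proves Theorem 1(a) and (b).

*Dependence on the pump, in both cases.* Use primes for objects at amplitude $z'$, and put $\delta=|z-z'|$. Cauchy's estimate in $z$ gives

$$|W-W'|+|r_j-r_j'|\le C\delta,\qquad\|Z-Z'\|\le C\varepsilon\delta.$$

It also shows that $R^\sharp-R^{\sharp\prime}$ satisfies (A3) with bound $C\kappa\delta$.

The difference $x_*-x_*'$ is traceless and periodic. It solves (B1) with the traceless source $h=(\mathcal L-\mathcal L')x_*'$. Lemma 5 yields

$$\|x_*-x_*'\|_{(\sigma)}\le48\,Q\,\sup_t\|h\|_{(\sigma)}. \tag{B6}$$

Since $\|x_*'\|_{(2\sigma)}\le7$, the parts of $h$ arising from $r_j$ and $R^\sharp$ have $(\sigma)$-norm at most $C\kappa\delta$. The remaining part is $-i[Z-Z',x_*']$, which involves only off-diagonal entries of $x_*'$. We divide these into two groups.

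For $0<|n-n'|\le M$, apply (A6) to the equation for the entry $(n,n')$. Its frequency is

$$a=(n-n')\cdot\omega+Z'_{nn}-Z'_{n'n'},$$

and $\operatorname{dist}(a,\mathbb Z)\ge1/(2L)$. Its source consists of the dissipator and the commutator with $R^{\sharp\prime}$, whose $(\sigma)$-norm is at most $C\kappa$. By Minkowski's inequality, this group of entries has $(\sigma)$-norm at most $CL\kappa$.

For $|n-n'|>M$, we have $\sqrt{|n|}+\sqrt{|n'|}>\sqrt M$. The bound on $\|x_*'\|_{(2\sigma)}$ shows that this group has $(\sigma)$-norm at most $C\Gamma$.

Because $\varepsilon L=\mu$, we conclude that $\|h\|_{(\sigma)}\le C(\kappa+\Gamma)\delta$. Inserting this in (B6) and conjugating by $W$ proves (c), and completes both theorems. ∎

### 5. Proof of Proposition 1

In the interaction picture, $V$ is bounded and has period $2\pi m$. Write its average as $\lambda\bar V$. Since $k$ and $m$ are even,

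$$|\langle m|\bar V|0\rangle|=\frac{|\varphi_1|^me^{-\varphi_1^2/2}}{\sqrt{m!}}\,|J_k(\xi)|\ne0.$$

The vacuum is therefore not an eigenvector of $\bar V$. Choose $s\in(0,1]$ with $|\langle0|e^{-is\bar V}|0\rangle|^2=1-p$ and $p>0$.

One integration by parts shows that the lossless interaction-picture propagator over any interval of length $s/\lambda$ is $e^{-is\bar V}+O(\lambda)$ in norm. Starting from the vacuum, $\langle N^2\rangle$ remains bounded on this interval because $|V|\le C\lambda$. Duhamel's formula then shows that loss changes the final state by at most $C\kappa_1/\lambda$ in trace norm.

Suppose a state has vacuum population at least $1-c_0$. It lies within trace distance $2\sqrt{c_0}$ of $P_0$. After time $s/\lambda$, its vacuum population is therefore at most

$$1-p+2\sqrt{c_0}+Cc_0+O(\lambda).$$

This is less than $1-c_0$ when $c_0$ and $\lambda$ are small. ∎
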